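# Equivariant Reduction over the Fuzzy Sphere and Exact BPS Vortices at Finite Level

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study SU(2)-equivariant Yang-Mills theory on $\mathcal M\times S_F^2$ at finite fuzzy sphere level $\ell$, and obtain the reduced action in closed form for any rank. For gauge group U($2k$) and every $\ell\ge1$, we find values of the constraint parameters at which the theory truncates exactly to a critically coupled Higgs model. For U(2) on $\mathbb R^2\times S_F^2$ this gives exact BPS multi-vortices at arbitrary positions. The associated Bogomolny bound holds for all equivariant fields if and only if $\ell\ge2$. We also prove that no other couplings admit an axially symmetric BPS vortex of winding number two or more. In particular, there is none when the constraint constant is the Casimir $\ell(\ell+1)$. The fuzzy sphere which supports the BPS vortices is a classically stable local minimum of the full potential.

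## 1 Introduction

A gauge field on $\mathcal M\times S^2$ which is rotationally invariant up to gauge transformations can be described as a Higgs system on $\mathcal M$. Witten [1] used this to turn instantons into vortices, and the method has since been developed for general coset spaces [2] and for bundles of higher rank [3]. Much of its power comes from the fact that the vortices are BPS: they obey first order equations and exert no static forces on one another.

Harland and Kürkçüoğlu [4] asked whether this property survives when $S^2$ is replaced by the fuzzy sphere $S_F^2$. They used the model of Aschieri, Grammatikopoulos, Steinacker and Zoupanos [5], which has two Yang-Mills couplings $g,\tilde g$ and a constraint term with parameters $a,\tilde b$. They reduced the U(2) theory with $\tilde b=\ell(\ell+1)$, and found vortices numerically at $\ell=\infty$ for $a=0$, and to order $\ell^{-2}$ for $a=\infty$. These vortices are not BPS. They appear to attract in the first case and to repel in the second. The authors raised the possibility of critical coupling at an intermediate $a$, but doubted it.

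Later work treated noncommutative $\mathcal M$, products and sums of fuzzy spheres [6], and the group U(3) [7]. To our knowledge, BPS vortices have been found in these reductions only in the commutative limit. They are known in two neighbouring settings. Landi and Szabo [8] obtained vortex equations by reduction over the $q$-deformed sphere, whose differential calculus is two-dimensional. Mohammed, Murugan and Nastase [9] used fuzzy sphere matrices to embed abelian Higgs vortices in the mass-deformed ABJM model.

In this paper we show that the action of [4, 5] has exact BPS vortices at finite $\ell$, provided that $\tilde b$ is tuned together with $a$. Let $\ell\ge1$, and define the *critical couplings* by

$$
g\tilde g=1,\qquad a=2\varepsilon g,\qquad \tilde b=\frac{1-(1-\varepsilon^2)c^2}{4\varepsilon^2},
\qquad\text{where}\quad \varepsilon=\frac1{2\ell+1},\quad c=\frac{3}{4-2\varepsilon^2}. \tag{1.1}
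$$

The first condition is the one called standard Yang-Mills theory in [4]. We prove the following, with no expansion in $1/\ell$.

1. At the couplings (1.1), the equivariant U($2k$) theory on any $\mathcal M$ has a consistent truncation to a critically coupled U($k$)×U($k$) Higgs model. For $k=1$, every BPS vortex of the abelian Higgs model gives an exact solution of the full field equations.
2. For $k=1$ and $\mathcal M=\mathbb R^2$, these solutions minimise the action among all equivariant fields of the same winding number if and only if $\ell\ge2$. The corresponding Bogomolny bound holds for every $k$ when $\ell\geq3$.
3. For $k=1$, an axially symmetric vortex of winding number $|N|\geq2$ can have vanishing stress tensor only at the couplings (1.1).

The third result confirms the doubt expressed in [4] for the value of $\tilde b$ used there. The first two show that fuzziness itself is no obstruction.

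The paper is arranged as follows. Section 2 recalls the model, section 3 parametrises the equivariant fields, and section 4 computes and truncates the reduced action. Section 5 treats the vacua and section 6 the vortices. We conclude in section 7. Two calculations are placed in the appendix.

## 2 Yang-Mills Theory on $\mathcal M\times S_F^2$

The model contains an SU($\mathcal N$) gauge field and three adjoint scalars $\Phi_a$ on a Riemannian manifold $\mathcal M$. We use Hermitian fields, so our $\Phi_a$ is $i\phi_a$ in the notation of [4]. Define $K_3(\Phi)=-i[\Phi_1,\Phi_2]$, and $K_1,K_2$ by cyclic permutation. The action is

$$
S=\frac1{\mathcal N}\int_{\mathcal M}\mathrm{Tr}\Big[\frac{F_{\mu\nu}^2}{4g^2}+(D_\mu\Phi_a)^2+\frac2{\tilde g^2}\big(K_a(\Phi)-\Phi_a\big)^2+a^2(\Phi_a\Phi_a-\tilde b)^2\Big], \tag{2.1}
$$

with $g,\tilde g>0$, $a\geq0$ and $\tilde b\in\mathbb R$.

Let $\mathcal N=(2\ell+1)n$, and let $L_a$ generate $n$ copies of the spin $\ell$ representation. Fluctuations about a stationary point $\Phi_a=cL_a$ form a U($n$) gauge theory on $\mathcal M\times S_F^2$. As explained in [5], $c$ differs from 1 for generic $\tilde b$. For the moment we allow any $c\neq0$, and set

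$$
\Phi_a=c\Psi_a,\qquad \gamma=\frac1c,\qquad \kappa=\frac{a^2\tilde g^2}{2},\qquad b=\frac{\tilde b}{c^2},\qquad \beta=\gamma^2-2\kappa b .
$$

The potential is then $2c^4W/(\tilde g^2\mathcal N)$, where

$$
W=\mathrm{Tr}\big[(K_a-\gamma\Psi_a)^2+\kappa(\Psi_a\Psi_a-b)^2\big],\qquad K_a=K_a(\Psi). \tag{2.2}
$$

We always subtract from the potential its value at $\Psi_a=L_a$.

If $\Psi_a$ is $t$ times a representation of $su(2)$ with Casimir $C$, then

$$
W/\mathcal N-\kappa b^2=Ct^2\big[(1+\kappa C)t^2-2\gamma t+\beta\big]. \tag{2.3}
$$

By symmetry, the gradient of $W$ at $L_a$ is proportional to $L_a$. Hence $\Psi_a=L_a$ is stationary exactly when

$$
\beta=3\gamma-2-2\kappa\ell(\ell+1). \tag{2.4}
$$

In the new variables, (1.1) reads

$$
g\tilde g=1,\qquad \kappa=2\varepsilon^2,\qquad 3\gamma=4-2\varepsilon^2,\qquad \beta=1-\varepsilon^2. \tag{2.5}
$$

These values satisfy (2.4), because $\ell(\ell+1)=(1-\varepsilon^2)/4\varepsilon^2$.

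## 3 The SU(2)-Equivariant Gauge Field

Let $J_a$ generate any representation of SU(2) on $\mathbb C^{\mathcal N}$. The equivariant fields are those for which $A_\mu$ commutes with $J_a$ and $\Psi_a$ is a vector operator. They are the fixed points of a compact symmetry group of (2.1). By symmetric criticality [10], a stationary point of the reduced action therefore solves the full field equations.

In place of the idempotents used in [4, 7], we parametrise these fields by reduced matrix elements. Write $\mathbb C^{\mathcal N}=\bigoplus_jV_j\otimes E_j$, where $V_j$ has spin $j$. By Schur's lemma, $A_\mu$ consists of one gauge field on each multiplicity space $E_j$. By the Wigner-Eckart theorem, $\Psi_a$ is specified by Hermitian maps $s_j:E_j\to E_j$ and linear maps $q_j:E_{j-1}\to E_j$, through

$$
\Psi_3|j,m\rangle=m\,s_j|j,m\rangle+\sqrt{(j+1)^2-m^2}\;q_{j+1}|j+1,m\rangle+\sqrt{j^2-m^2}\;q_j^\dagger|j-1,m\rangle . \tag{3.1}
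$$

The operator $K_a$ is also a vector operator. Its components, computed in appendix A, are

$$
\begin{aligned}
\hat s_j&=s_j^2+(2j-1)q_jq_j^\dagger-(2j+3)q_{j+1}^\dagger q_{j+1},\\
\hat q_j&=(j+1)s_jq_j-(j-1)q_js_{j-1}.
\end{aligned} \tag{3.2}
$$

The scalar $\Psi_a\Psi_a$ acts on $E_j$ as

$$
C_j=j(j+1)s_j^2+j(2j-1)q_jq_j^\dagger+(j+1)(2j+3)q_{j+1}^\dagger q_{j+1}. \tag{3.3}
$$

Writing $|q|^2=\mathrm{tr}\,q^\dagger q$, we deduce that

$$
\mathrm{Tr}\,\Psi_a\Psi_a=\sum_j\big(M_j|s_j|^2+Z_j|q_j|^2\big),\qquad M_j=j(j+1)(2j+1),\quad Z_j=2j(4j^2-1). \tag{3.4}
$$

## 4 Dimensional Reduction of the Action

### 4.1 The Field Strength and Gradient Terms

The vector operator $D_\mu\Psi_a$ has components $D_\mu s_j$ and $D_\mu q_j$. By (3.4), the first two terms of (2.1) have the density

$$
\frac1{\mathcal N}\sum_j\Big[\frac{2j+1}{4g^2}|F^{(j)}_{\mu\nu}|^2+c^2M_j|D_\mu s_j|^2+c^2Z_j|D_\mu q_j|^2\Big]. \tag{4.1}
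$$

### 4.2 The Potential and Constraint Terms

In the same way,

$$
W=\sum_j\Big[M_j|\hat s_j-\gamma s_j|^2+Z_j|\hat q_j-\gamma q_j|^2+\kappa(2j+1)|C_j-b|^2\Big]. \tag{4.2}
$$

Equations (4.1) and (4.2) give the exact reduced action for every rank and every choice of $J_a$.

From now on we take $n=2k$ and $J_a=L_a+\frac12\sigma_a\otimes1_k$. We fix $j=\ell+\frac12=1/(2\varepsilon)$. Only the spins $j$ and $j-1$ occur, each with multiplicity $k$, and we label them $+$ and $-$. Put

$$
x=s_j,\qquad y=s_{j-1},\qquad q=q_j=\varepsilon\varphi .
$$

For $\Psi_a=L_a$, the values of $x$ and $y$ are the eigenvalues of $L_aJ_a/J_bJ_b$, and (3.3) then determines $qq^\dagger$. In a suitable basis the vacuum is

$$
x=1-\varepsilon,\qquad y=1+\varepsilon,\qquad \varphi=1. \tag{4.3}
$$

For $k=1$ this is the sector studied in [4]. The fields used there are related to ours by

$$
|\varphi_1+i\varphi_2|=|c\varphi|,\qquad cx=(1-\varepsilon)(1+\varepsilon\varphi_3)+\varepsilon\varphi_4,\qquad cy=(1+\varepsilon)(1-\varepsilon\varphi_3)+\varepsilon\varphi_4 .
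$$

At a given point of $\mathcal M$, choose bases in which $x$ and $y$ are diagonal, with eigenvalues $x_u$ and $y_v$. Collecting powers of $q$ in (4.2) gives, up to a constant,

$$
W=Z_j(2j^2-1+2\kappa j^2)\,\mathrm{tr}(qq^\dagger)^2+Z_j\sum_{u,v}|q_{uv}|^2\,\Gamma(x_u,y_v)+M_j\,\mathrm{tr}f_+(x)+M_{j-1}\,\mathrm{tr}f_-(y), \tag{4.4}
$$

where

$$
\begin{aligned}
\Gamma(x,y)={}&(j+1)\big[(1+\kappa j)x^2-\gamma x\big]-(j-1)\big[(1-\kappa j)y^2-\gamma y\big]\\
&+\big[(j+1)x-(j-1)y-\gamma\big]^2-2\kappa b,\\
f_\pm(x)={}&\big[1+\kappa j(j\pm1)\big]x^4-2\gamma x^3+\beta x^2 .
\end{aligned} \tag{4.5}
$$

At the point (4.3) we have $(j+1)x-(j-1)y=1$, so that

$$
\frac{\partial_x\Gamma}{j+1}=2(1+\kappa j)(1-\varepsilon)+2-3\gamma,\qquad
-\frac{\partial_y\Gamma}{j-1}=2(1-\kappa j)(1+\varepsilon)+2-3\gamma . \tag{4.6}
$$

### 4.3 The Truncation

Now impose (2.5). Then $\kappa j=\varepsilon$, and both expressions in (4.6) vanish. Moreover,

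$$
f_\pm'(x)=2x\,\big[x-(1\mp\varepsilon)\big]\big[(3\pm2\varepsilon)x-(1\pm\varepsilon)\big], \tag{4.7}
$$

so $f_+$ and $f_-$ are also stationary at (4.3). The value of $\Gamma$ there is $2-\varepsilon^2-3\gamma+\beta=-1$, and the first coefficient in (4.4) is $2j^2Z_j$.

Set $x=1-\varepsilon+X$ and $y=1+\varepsilon+Y$. Expanding (4.4) gives $W-W(L)=\frac14Z_jT$, where

$$
T=2\varepsilon^2|1-\varphi^\dagger\varphi|^2+\sum_{u,v}|\varphi_{uv}|^2G(X_u,Y_v)+\mathrm{tr}\,h_+(X)+\mathrm{tr}\,h_-(Y). \tag{4.8}
$$

Here

$$
\begin{gathered}
G(X,Y)=\rho(X-\lambda Y)^2-\delta Y^2,\\
\rho=(1+2\varepsilon)(1+4\varepsilon+2\varepsilon^2),\qquad \lambda=\frac{1-2\varepsilon}{1+4\varepsilon+2\varepsilon^2},\qquad \delta=4\varepsilon^2(2-\varepsilon^2)\lambda,\\
h_\pm(X)=\frac{1\pm2\varepsilon}{1\mp\varepsilon}X^2\Big[\big(\tfrac32\pm\varepsilon\big)X^2+\big(\tfrac{10}3\mp2\varepsilon-\tfrac83\varepsilon^2\big)X+2\mp4\varepsilon\pm2\varepsilon^3\Big].
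\end{gathered} \tag{4.9}
$$

Neither (4.1) nor (4.8) contains a term linear in $X$ or $Y$. Thus $X=Y=0$ solves the equations for these fields, whatever $\varphi$ and the gauge fields $A^\pm$ may be. Since $\mathcal N=4jk$, the remaining action is

$$
S_0=\frac{c^2(1-\varepsilon^2)}{2k}\int_{\mathcal M}\Big[\frac{|F^+_{\mu\nu}|^2}{4e_+^2}+\frac{|F^-_{\mu\nu}|^2}{4e_-^2}+|D_\mu\varphi|^2+\frac{e_+^2}2|1-\varphi\varphi^\dagger|^2+\frac{e_-^2}2|1-\varphi^\dagger\varphi|^2\Big], \tag{4.10}
$$

with $e_\pm^2=g^2c^2(1\mp\varepsilon)$ and $D\varphi=d\varphi-iA^+\varphi+i\varphi A^-$. In writing the potential we used $g\tilde g=1$ and $|1-\varphi\varphi^\dagger|=|1-\varphi^\dagger\varphi|$.

This is the critically coupled U($k$)×U($k$) Higgs model. Its overall U(1) factor decouples, and we set that gauge field to zero. We have shown that *for every $\ell\geq1$ and every $\mathcal M$, each solution of (4.10) gives an exact solution of (2.1) at the couplings (1.1).*

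## 5 Vacua and Topology

We keep the critical couplings throughout this section. Since $\tilde b\neq\ell(\ell+1)$, the potential in (2.1) does not vanish on the fuzzy sphere, and its stability has to be established.

Consider first an arbitrary fluctuation $\Psi_a=L_a+\alpha_a$, not necessarily equivariant. By (2.4) and (2.5), up to a constant,

$$
W=\mathrm{Tr}\Big[(K_a-\Psi_a)^2+\kappa\big(\Psi_a\Psi_a-\ell(\ell+1)\big)^2-(1-\kappa)\big(\tfrac23K_a\Psi_a-\Psi_a\Psi_a\big)\Big]. \tag{5.1}
$$

This is the potential of [4] with an added fuzzy Chern-Simons term, of the kind found in [11]. Let $\mathcal D\alpha$ be the linearisation of $K-\Psi$. The quadratic part of (5.1) is

$$
\langle\alpha,\mathcal D(\mathcal D-1+\kappa)\alpha\rangle+\kappa\,\mathrm{Tr}\{L_a,\alpha_a\}^2. \tag{5.2}
$$

We have $\mathcal D=-1-\Sigma_a\,\mathrm{ad}L_a$, where $\Sigma_a$ is the spin one generator acting on the vector index. On matrix harmonics of spin $l\geq1$, its eigenvalues are therefore $l$, $0$ and $-l-1$. For $l=0$ it equals $-1$. Its kernel consists precisely of the gauge modes $\alpha_a=i[f,L_a]$.

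Since $0<\kappa<1$, we have $\nu(\nu-1+\kappa)>0$ for every nonzero integer $\nu$. Hence *the fuzzy sphere is a strict local minimum of the full potential, modulo gauge transformations.*

It need not be the global minimum. At $\Psi=L$, the expression (2.3) equals $-\ell(\ell+1)(1+\varepsilon^2)/6$. For large $\ell$, a sum of $3k$ spheres of spin about $2\ell/3$ gives approximately $-16\ell^2/81$, which is lower.

For small $\ell$ there are lower configurations even among equivariant fields. At $\Psi_a=\frac34\sigma_a$, (2.3) equals $\frac{27}{128}(35\varepsilon^2-6)$. Comparing with the fuzzy sphere, we find

$$
-\tfrac{57}{128}<-\tfrac{10}{27}\quad(\ell=1),\qquad\qquad -\tfrac{1647}{2048}<-\tfrac{85}{128}\quad(\ell=\tfrac32). \tag{5.3}
$$

We now show that this does not happen at higher levels. Decompose $\varphi^\dagger\varphi-1=\Pi_+-\Pi_-$ into its positive and negative parts. We claim that if $\ell\geq3$, or if $k=1$ and $\ell\geq2$, then

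$$
T\geq2\varepsilon^2|\Pi_-|^2,\qquad\text{with equality only when }X=Y=\Pi_+=0. \tag{5.4}
$$

In these cases $\varepsilon\leq\frac15$. By (4.7), the local minima of $f_\pm$ are at $0$ and $1\mp\varepsilon$, and

$$
f_\pm(1\mp\varepsilon)=\tfrac16(1\mp\varepsilon)^3(2\varepsilon^2\pm3\varepsilon-1)<0=f_\pm(0).
$$

So $h_\pm$ is positive away from the origin.

The second term of (4.8) is at least

$$
-\delta\,\mathrm{tr}(\varphi^\dagger\varphi Y^2)\geq-\delta\,\mathrm{tr}\,Y^2-\delta\,\mathrm{tr}(\Pi_+Y^2).
$$

Completing the square in $\Pi_+$ then gives

$$
T-2\varepsilon^2|\Pi_-|^2\geq\mathrm{tr}\,h_+(X)+\mathrm{tr}\,Y^2R(Y),\qquad
R(Y):=\frac{h_-(Y)}{Y^2}-\delta-\frac{\delta^2Y^2}{8\varepsilon^2}. \tag{5.5}
$$

In appendix B we show that the quadratic polynomial $R$ is positive when $\ell\geq3$. Equality in (5.4) then forces $X=Y=0$, and (4.8) gives $\Pi_+=0$. This proves the claim for $\ell\geq3$.

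For $k=1$ and $\ell=2,\frac52$ we keep the positive part of $G$. Appendix B shows that

$$
\Theta(X,Y):=\rho(X-\lambda Y)^2+h_+(X)+Y^2R(Y)>0\qquad\text{for }(X,Y)\neq(0,0). \tag{5.6}
$$

If $|\varphi|\geq1$, the same completion of the square gives $T\geq\Theta$. If $|\varphi|\leq1$, then

$$
T-2\varepsilon^2\Pi_-^2\geq|\varphi|^2\Theta+(1-|\varphi|^2)\big(h_+(X)+h_-(Y)\big).
$$

This completes the proof of (5.4).

In the range of (5.4), the absolute minima of the equivariant potential are thus $X=Y=0$, $\varphi\in\mathrm U(k)$. On $\mathbb R^2$ we consider smooth fields of finite action which approach these minima, and whose magnetic fields $B_\pm=F^\pm_{12}$ are integrable. Their charge is

$$
N=\frac1{2\pi}\int\mathrm{tr}(B_+-B_-), \tag{5.7}
$$

the winding number of $\det\varphi$ at infinity.

## 6 Vortices

We now take $\mathcal M=\mathbb R^2$. We treat first the critical couplings, and then arbitrary couplings.

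### 6.1 Case 1: The critical couplings

We follow Bogomolny's method [12]. The integrand of (4.10) equals

$$
|D_1\varphi+iD_2\varphi|^2+\frac{|B_+-e_+^2(1-\varphi\varphi^\dagger)|^2}{2e_+^2}+\frac{|B_-+e_-^2(1-\varphi^\dagger\varphi)|^2}{2e_-^2}+\mathrm{tr}(B_+-B_-), \tag{6.1}
$$

up to the curl of the current $\mathrm{Im}\,\mathrm{tr}\,\varphi^\dagger D_\mu\varphi$. Integrate this curl against a cutoff which falls from 1 to 0 on $r_0<r<2r_0$. For bounded $\varphi$, the result is at most a constant times $\|D\varphi\|_{L^2(r>r_0)}$, which tends to zero. Using also the opposite orientation, we obtain $S_0\geq\pi c^2(1-\varepsilon^2)|N|/k$.

It remains to extend the bound to nonzero $X$ and $Y$. We cannot simply discard these fields, because $G$ is indefinite. Instead, let $\tilde\varphi$ be obtained from $\varphi$ by replacing every singular value greater than 1 by 1.

The map $\varphi\mapsto\tilde\varphi$ is the nearest point projection onto the convex set of contractions. It is therefore 1-Lipschitz. It also commutes with gauge transformations, so $|D_\mu\tilde\varphi|\leq|D_\mu\varphi|$ almost everywhere. Since $1-\tilde\varphi^\dagger\tilde\varphi=\Pi_-$, the inequality (5.4) gives

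$$
S[A,\varphi,X,Y]\geq S_0[A,\tilde\varphi].
$$

The identity (6.1) holds in the distributional sense for the locally Lipschitz field $\tilde\varphi$. We conclude that *if $k=1$ and $\ell\geq2$, or if $k$ is arbitrary and $\ell\geq3$, every equivariant field of charge $N$ satisfies*

$$
S\geq\frac{\pi c^2(1-\varepsilon^2)}{k}\,|N| . \tag{6.2}
$$

*For $N\geq0$, equality holds exactly when $X=Y=0$ and*

$$
D_1\varphi+iD_2\varphi=0,\qquad B_+=e_+^2(1-\varphi\varphi^\dagger),\qquad B_-=-e_-^2(1-\varphi^\dagger\varphi). \tag{6.3}
$$

These are the coupled vortex equations of [3], with two gauge couplings in the ratio $e_+^2:e_-^2=\ell:(\ell+1)$.

For $k=1$ the restriction on $\ell$ is sharp. If $\ell=1$ or $\frac32$, fill a large disc, far from any vortices, with $\Psi_a=\frac34\sigma_a$. By (5.3) this lowers the action in proportion to the area, at a cost proportional to the perimeter. The action is then unbounded below for every $N$. Solutions of (6.3) still solve the field equations at these levels, by section 4.3.

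Let us write out the solutions for $k=1$. Set $A^\pm=\pm\frac12(1\mp\varepsilon)A$, which makes the matrix gauge field traceless, and let $e^2=2g^2c^2$. Then (6.3) becomes

$$
D_1\varphi+iD_2\varphi=0,\qquad B=e^2(1-|\varphi|^2). \tag{6.4}
$$

Taubes [13] proved that, for any $N$ points of $\mathbb R^2$ counted with multiplicity, (6.4) has a smooth finite action solution whose zeros are exactly these points. It is unique up to gauge transformations.

If $P_\pm$ are the projectors onto spin $\ell\pm\frac12$, the corresponding solution of (2.1) is

$$
\begin{aligned}
\Phi_a&=c\,\big(P_+L_aP_++P_-L_aP_-+\varphi\,P_+L_aP_-+\bar\varphi\,P_-L_aP_+\big),\\
A_\mu^{\mathrm{SU}(\mathcal N)}&=\tfrac12A_\mu\,(P_+-P_--\varepsilon).
\end{aligned} \tag{6.5}
$$

This is a family with $2N$ real parameters. Its action is $\pi c^2(1-\varepsilon^2)N$, independently of the positions of the vortices. For $\ell\geq2$ it contains all equivariant minimisers of charge $N$.

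The truncation also applies to the hyperbolic plane, with metric $4e^{-2}|dz|^2/(1-|z|^2)^2$. There (6.4) has Witten's solutions [1],

$$
\varphi=\frac{1-|z|^2}{1-|\zeta|^2}\,\frac{d\zeta}{dz},
$$

where $\zeta(z)$ is a Blaschke product of degree $N+1$. Inserting them in (6.5) gives solutions on $\mathbb H^2\times S_F^2$ in closed form, for every $\ell\geq1$.

### 6.2 Case 2: Arbitrary couplings

A Bogomolny argument bounds the action, for every metric, by a quantity which does not depend on the metric. A field that saturates the bound is therefore stationary under changes of metric, and its stress tensor vanishes. The use of this criterion for vortices goes back to de Vega and Schaposnik [14]. We show that it singles out (1.1).

Let $k=1$ and $\ell\geq1$, and let $g,\tilde g,a,\tilde b$ be arbitrary. Consider a smooth solution which approaches a fuzzy sphere $cL_a$, up to gauge transformations, for some $c\neq0$. By (4.1) and (4.4), the action density is a constant multiple of

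$$
\frac{B^2}{2e^2}+|D\varphi|^2+|\nabla\xi|^2+\Lambda|\varphi|^4+|\varphi|^2U(\xi)+U_0(\xi), \tag{6.6}
$$

where

$$
e^2=2g^2c^2,\qquad \Lambda=\frac{c^2}{\tilde g^2}(1+\kappa-2\varepsilon^2).
$$

The components of $\xi\in\mathbb R^2$ are constant positive multiples of $x$ and $y$. The polynomial $U$ is a positive multiple of $\Gamma$. Up to an additive constant, $U_0$ is a positive multiple of $M_jf_++M_{j-1}f_-$.

Take the axially symmetric ansatz

$$
\varphi=\chi(r)e^{iN\theta},\qquad A=(N-p(r))\,d\theta,\qquad \xi=\xi(r),
$$

with $N\geq2$. Negative $N$ is treated by reflection. Put $\eta=\chi'-p\chi/r$. Since $B=-p'/r$, the field equations can be written as

$$
\eta'+\frac{1+p}{r}\,\eta=\chi\big(2\Lambda\chi^2+U(\xi)+B\big), \tag{6.7}
$$

$$
(B+e^2\chi^2)'=2e^2\chi\eta, \tag{6.8}
$$

$$
\xi''+\frac1r\xi'=\tfrac12\big(\chi^2\nabla U+\nabla U_0\big). \tag{6.9}
$$

Vanishing of the traceless part of the stress tensor means that

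$$
\eta\,\Big(\chi'+\frac{p\chi}r\Big)=-|\xi'|^2 . \tag{6.10}
$$

By smoothness, $\chi/r^N$, $p$ and $\xi$ are smooth even functions of $r$, and $p(0)=N$. Write $\chi=\chi_0r^N+O(r^{N+2})$. Here $\chi_0\neq0$, since otherwise uniqueness for (6.7) would give $\chi\equiv0$.

We have $\eta=O(r^{N+1})$, so (6.10) implies $\xi'=O(r^N)$. As $N\geq2$, evaluating (6.9) at the origin gives $\nabla U_0(\xi_0)=0$, where $\xi_0=\xi(0)$.

Let $w=\nabla U(\xi_0)$. Equations (6.9), (6.10) and (6.8) now give, in turn,

$$
\begin{aligned}
\xi-\xi_0&=\frac{\chi_0^2\,w}{8(N+1)^2}\,r^{2N+2}+O(r^{2N+4}),\\
\eta&=-\frac{\chi_0^3|w|^2}{32N(N+1)^2}\,r^{3N+3}+O(r^{3N+5}),\\
B&=B(0)-e^2\chi^2+O(r^{4N+4}).
\end{aligned}
$$

Substitute these in (6.7) and divide by $\chi$. The result is

$$
U(\xi_0)+B(0)+(2\Lambda-e^2)\chi^2+\frac{\chi_0^2|w|^2}{8(N+1)}\Big(\frac1N+\frac1{N+1}\Big)r^{2N+2}=O(r^{2N+4}). \tag{6.11}
$$

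The terms of order $r^{2N}$ give $2\Lambda=e^2$. The terms of order $r^{2N+2}$ then give $w=0$.

Both $U$ and $U_0$ are thus stationary at $\xi_0$. On any bounded interval, the right hand side of (6.9) is consequently bounded by a constant times $|\xi-\xi_0|$. Gronwall's inequality gives $\xi\equiv\xi_0$, and the boundary condition identifies this constant as $x=1-\varepsilon$, $y=1+\varepsilon$.

It follows that both expressions in (4.6) vanish. Their difference gives $\kappa j=\varepsilon$, that is, $\kappa=2\varepsilon^2$. Either one then gives $3\gamma=4-2\varepsilon^2$. The condition $f_+'(1-\varepsilon)=0$ gives $\beta=1-\varepsilon^2$, and $2\Lambda=e^2$ gives $g\tilde g=1$. These are exactly the values (2.5).

Conversely, solutions of (6.4) have vanishing stress. To summarise, *the U(2) theory has a stress-free axially symmetric vortex with $|N|\geq2$ if and only if its couplings are those of (1.1).*

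At these couplings $(1-\varepsilon^2)c^2>\frac12>\varepsilon^2$, so $\tilde b<\ell(\ell+1)$. The model with $\tilde b=\ell(\ell+1)$ therefore has no such vortex for any $g$, $\tilde g$ and finite $a$.

## 7 Conclusion

We have reduced Yang-Mills theory over the fuzzy sphere exactly and for any rank, and have shown that the BPS vortices of the commutative reduction persist at finite level. The obstacle identified in [4] is the third component of the gauge field on $S_F^2$, which appears in the reduced theory as two neutral scalars. At the couplings (1.1) these scalars keep a finite mass, but the vortex does not source them. The remaining theory is then critically coupled precisely at the standard value $g\tilde g=1$. For U(2), no other couplings support axially symmetric BPS multi-vortices.

The price is that the fuzzy sphere is in general only a local minimum of the unrestricted potential, although for U(2) and $\ell\geq2$ it is the absolute minimum among equivariant fields. Likewise, (6.2) is a bound on equivariant fields. We have not determined whether the vortices are stable under perturbations which break SU(2).

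Two smaller cases also remain open: the bound (6.2) for $k>1$ at $\ell=2,\frac52$, and the possibility of an isolated stress-free vortex with $|N|=1$ at other couplings. It would be natural to look next for critical couplings on $S_F^2\times S_F^2$ and on fuzzy projective spaces.

## Appendix

### A. Matrix Elements

Let $\Psi_\pm=\Psi_1\pm i\Psi_2$. From (3.1) and $\Psi_+=[\Psi_3,J_+]$ we obtain the standard formula

$$
\begin{aligned}
\Psi_+|j,m\rangle={}&\sqrt{(j-m)(j+m+1)}\;s_j|j,m+1\rangle\\
&-\sqrt{(j+m+1)(j+m+2)}\;q_{j+1}|j+1,m+1\rangle\\
&+\sqrt{(j-m)(j-m-1)}\;q_j^\dagger|j-1,m+1\rangle .
\end{aligned}
$$

Since $\Psi_-=\Psi_+^\dagger$, the diagonal block of $\Psi_-\Psi_+$ is

$$
(j-m)(j+m+1)s_j^2+(j+m+1)(j+m+2)q_{j+1}^\dagger q_{j+1}+(j-m)(j-m-1)q_jq_j^\dagger .
$$

That of $\Psi_+\Psi_-$ is obtained by $m\to-m$. The blocks from spin $j-1$ to spin $j$, divided by $\sqrt{j^2-m^2}$, are

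$$
\begin{aligned}
\Psi_+\Psi_-&:\quad (j-m+1)s_jq_j-(j+m-1)q_js_{j-1},\\
\Psi_-\Psi_+&:\quad -(j+m+1)s_jq_j+(j-m-1)q_js_{j-1}.
\end{aligned}
$$

Equations (3.2) and (3.3) now follow from $K_3=\frac12[\Psi_+,\Psi_-]$ and $\Psi_a\Psi_a=\Psi_3^2+\frac12\{\Psi_+,\Psi_-\}$.

### B. Positivity of the Potential

**The levels $\ell\geq3$.** Here $\varepsilon\leq\frac17$. Let $\omega=(1-2\varepsilon)/(1+\varepsilon)$. From (4.9),

$$
\frac\delta\omega\leq\frac{8\varepsilon^2(1+\varepsilon)}{1+4\varepsilon+2\varepsilon^2}\leq0.82\,\varepsilon,\qquad
\frac{\delta^2}{8\varepsilon^2\omega}\leq\frac{8\varepsilon^2(1-\varepsilon)}{1+8\varepsilon+20\varepsilon^2}\leq0.39\,\varepsilon .
$$

The final steps amount to $4.72\varepsilon+6.36\varepsilon^2\leq0.82$ and $15.8\varepsilon^2-4.88\varepsilon+0.39\geq0$. The first holds for $\varepsilon\leq\frac17$, and the second has negative discriminant.

Thus $R/\omega$ has leading coefficient at least $\frac32-1.39\varepsilon$ and constant term at least $2+3.13\varepsilon$. The square of its linear coefficient is

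$$
\big(\tfrac{10}3+2\varepsilon-\tfrac83\varepsilon^2\big)^2\leq\tfrac{100}9+\tfrac{40}3\varepsilon-\tfrac{124}9\varepsilon^2 .
$$

Its discriminant is therefore at most $-\frac89+5.68\varepsilon+3.63\varepsilon^2$, which is negative for $\varepsilon\leq\frac17$. Hence $R>0$.

In the two remaining cases all coefficients are rational. We display them to six decimal places where necessary, which is enough for each inequality used.

**The level $\ell=\frac52$.** Here $\rho=\frac{62}{27}$, $\lambda=\frac{12}{31}$, and

$$
\begin{aligned}
R&=0.729525\,Y^2+2.052910\,Y+1.433692>-0.011,\\
h_+&=\tfrac85X^2\big(\tfrac53X^2+\tfrac{79}{27}X+\tfrac{145}{108}\big)\geq0.09\,X^2 .
\end{aligned}
$$

Minimising over $X$ gives

$$
2(X-\lambda Y)^2+0.09X^2\geq\tfrac{0.18}{2.09}\lambda^2Y^2\geq0.012\,Y^2 .
$$

So $\Theta>0$ when $Y\neq0$. The case $Y=0$ is immediate, and (5.6) follows.

**The level $\ell=2$.** Here $\rho=2.632$, $\lambda=\frac{15}{47}$, and

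$$
R=0.618697\,Y^2+1.813333\,Y+1.291915 .
$$

This is positive outside the interval $-1.71\leq Y\leq-1.22$, so we need only consider that interval. The tangent to $Y^{-2}$ at $Y=-\frac32$ gives $Y^{-2}\geq\frac43+\frac{16}{27}Y$. Hence

$$
R+\frac1{12Y^2}\geq0.618697\,Y^2+1.862716\,Y+1.403026>0,
$$

since the discriminant is less than $-0.002$. Thus $Y^2R>-\frac1{12}$.

Next put $z=X+0.45$. Then

$$
h_++z^2-0.1=\big(0.002149+0.005513z+0.04z^2\big)+z^2\big(0.024625-0.408333z+2.975z^2\big).
$$

Both quadratics have negative discriminant, so $h_+>0.1-z^2$. On our interval $|\lambda Y+0.45|<0.1$. Minimising over $z$, we find

$$
\rho(X-\lambda Y)^2+h_+>0.1-\frac{\rho}{\rho-1}(\lambda Y+0.45)^2>0.1-0.0162>\frac1{12}.
$$

Adding the two estimates proves (5.6).

## References

[1] E. Witten, *Some exact multipseudoparticle solutions of classical Yang-Mills theory*, Phys. Rev. Lett. 38 (1977) 121.

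[2] P. Forgács and N. S. Manton, *Space-time symmetries in gauge theories*, Commun. Math. Phys. 72 (1980) 15.

[3] O. García-Prada, *Dimensional reduction of stable bundles, vortices and stable pairs*, Int. J. Math. 5 (1994) 1; A. D. Popov and R. J. Szabo, *Quiver gauge theory of nonabelian vortices and noncommutative instantons in higher dimensions*, arXiv:hep-th/0504025.

[4] D. Harland and S. Kürkçüoğlu, *Equivariant reduction of Yang-Mills theory over the fuzzy sphere and the emergent vortices*, arXiv:0905.2338.

[5] P. Aschieri, T. Grammatikopoulos, H. Steinacker and G. Zoupanos, *Dynamical generation of fuzzy extra dimensions, dimensional reduction and symmetry breaking*, arXiv:hep-th/0606021.

[6] S. Kürkçüoğlu, arXiv:1009.1880; arXiv:1201.0728; arXiv:1504.02524.

[7] S. Kürkçüoğlu and G. Ünal, *A U(3) gauge theory on fuzzy extra dimensions*, arXiv:1607.00075.

[8] G. Landi and R. J. Szabo, *Dimensional reduction over the quantum sphere and non-abelian q-vortices*, arXiv:1003.2100.

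[9] A. Mohammed, J. Murugan and H. Nastase, *Abelian-Higgs and vortices from ABJM: towards a string realization of AdS/CMT*, arXiv:1206.7058.

[10] R. S. Palais, *The principle of symmetric criticality*, Commun. Math. Phys. 69 (1979) 19.

[11] A. Yu. Alekseev, A. Recknagel and V. Schomerus, *Brane dynamics in background fluxes and non-commutative geometry*, JHEP 05 (2000) 010.

[12] E. B. Bogomolny, *Stability of classical solutions*, Sov. J. Nucl. Phys. 24 (1976) 449.

[13] C. H. Taubes, *Arbitrary N-vortex solutions to the first order Ginzburg-Landau equations*, Commun. Math. Phys. 72 (1980) 277.

[14] H. J. de Vega and F. A. Schaposnik, *Classical vortex solution of the Abelian Higgs model*, Phys. Rev. D 14 (1976) 1100.
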